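\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{introI}{Theorem \ref{SH1}}
\newtheorem*{introII}{Theorem \ref{SH2}}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}

\title[A short proof of the Schur-Horn theorem]{A short proof of the Schur-Horn theorem in type $II_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kadison asked whether every positive contraction in a masa of a type $II_1$ factor is the conditional expectation of a projection. Arveson and Kadison then conjectured that a self-adjoint element $A$ of the masa which is majorized by $S$ can be written as
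\[A=E(T)\]
with $T$ in the norm closed unitary orbit of $S$. Ravichandran proved this in 2012. We give a short proof of his theorem, and of its companion in which the masa is allowed to vary. The proof combines Horn's theorem for matrices with a $2\times2$ rotation that only requires knowledge of the traces of two diagonal blocks.
\end{abstract}

\maketitle

\section{Introduction}

For $d,\lambda\in\mathbb{R}^n$, write $d\prec\lambda$ if, for each $k$, the sum of the $k$ largest entries of $d$ is at most the corresponding sum for $\lambda$, with equality when $k=n$. Schur \cite{Sch} showed that the diagonal $d$ and the eigenvalue list $\lambda$ of a hermitian matrix satisfy $d\prec\lambda$. Horn \cite{Horn} proved the converse: if $d\prec\lambda$, there is a unitary matrix $(w_{ij})$ such that
\begin{equation}\label{horn}
d_i=\sum_{j=1}^n|w_{ij}|^2\lambda_j,\qquad 1\le i\le n.
\end{equation}

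Now let $\M$ be a type $II_1$ factor with tracial state $\tau$. The diagonal matrices are replaced by a maximal abelian self-adjoint subalgebra (masa) $\A$, and the diagonal of an operator by its image under the trace preserving conditional expectation $E=E_{\A}$ onto $\A$. Partial sums of eigenvalues are replaced by the Ky Fan function
\begin{equation}\label{kyfan}
F_X(t)=\sup\{\tau(XR) : R\in\M\text{ a projection},\ \tau(R)=t\},\qquad 0\le t\le1.
\end{equation}

\begin{definition}[Majorization]
Let $A,S\in\M$ be self-adjoint. We write $A\prec S$ if $F_A\le F_S$ and $\tau(A)=\tau(S)$. If in addition $F_A<F_S$ on $(0,1)$, we call the majorization strict and write $A\lnsim S$.
\end{definition}

The relation $A\prec S$ is equivalent to $\tau(\varphi(A))\le\tau(\varphi(S))$ for all continuous convex $\varphi$; see \cite{Hiai,ArvKad}. Let $\Orb(S)$ be the norm closure of the unitary orbit of $S$. Self-adjoint operators $T$ and $S$ are \emph{equimeasurable}, written $T\approx S$, if $\tau(T^k)=\tau(S^k)$ for all $k$. This holds exactly when $T\in\Orb(S)$ \cite[Theorem 5.4]{ArvKad}.

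Horn's theorem has two analogues in this setting, both due to Ravichandran \cite{Rav}. In the first, the operator is fixed and the masa varies.

\begin{introI}[The Schur-Horn theorem in type $II_1$ factors I]
If $A,S\in\M$ are self-adjoint and $A\prec S$, then $E_{\B}(S)\approx A$ for some masa $\B$ of $\M$.
\end{introI}

In the second, the masa and the diagonal are prescribed. This was the conjecture of Arveson and Kadison \cite{ArvKad}, and it includes Kadison's carpenter problem \cite{Kad}.

\begin{introII}[The Schur-Horn theorem in type $II_1$ factors II]
Let $\A$ be any masa of $\M$. If $A\in\A$ and $S\in\M$ are self-adjoint and $A\prec S$, then $E(T)=A$ for some $T\in\Orb(S)$.
\end{introII}

We prove both, with no separability assumption. We also recover the result of \cite{Rav} that $T$ can be taken unitarily equivalent to $S$ when the majorization is strict.

The conjecture was first established in approximate form. Argerami and Massey \cite{ArgMas} proved it up to a strong closure. Bhat and Ravichandran \cite{BhaRav} proved it up to a norm closure, and exactly when both operators have finite spectrum. Dykema, Fang, Hadwin and Smith \cite{DFHS} gave an extreme point argument which applies when $E$ is injective on no nonzero corner of $\M$, and used it to treat the generator and radial masas of free group factors. The general theorem is an ingredient in the analogue of Thompson's theorem due to Kennedy and Skoufranis \cite{KenSko}. Recently, Bisch and C\'aceres \cite{BisCac} proved a carpenter theorem for subfactors of uniform infinite index, using a minimax estimate and a flattening theorem for completely positive maps.

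The only earlier proof of the general case known to us is that of \cite{Rav}. It solves the problem on a small corner, and enlarges this corner by Zorn's lemma until the two remaining compressions are equimeasurable. It then works through those compressions with a chain of rotations, following the spectra of the blocks along the chain. The outcome is a solution on half of the identity which preserves strict majorization, and this is iterated.

We keep the outer frame of that proof: the reduction to strict majorization, the idea of holding both ends of the spectrum in reserve, and the iteration over shrinking corners, which already appears in \cite{BhaRav}. Rotations with entries in the masa also come from \cite[Lemma 3.1]{Rav}. Horn's theorem was applied to matrix units with diagonal in $\A$ in \cite{ArgMas,DFHS}.

The new point is that, after a preliminary averaging, a rotation needs no information about two blocks except their \emph{traces}. Horn's theorem lets us prescribe those traces, and one layer of disjoint rotations then produces a quarter of the diagonal exactly. This replaces the transfinite induction, the chain of rotations and the accompanying spectral estimates.

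Section 2 fixes notation. Section 3 produces a quarter of the diagonal. Section 4 iterates this and proves Theorem \ref{SH1}, and Section 5 deduces Theorem \ref{SH2} and the carpenter theorem.

\section{Notation and standard facts}

Let $P\in\A$ be a nonzero projection. We call
\[\tau_P(X)=\tau(XP)/\tau(P)\]
the \emph{mean} of $X$ on $P$. The corner $P\M P$ is a type $II_1$ factor with tracial state $\tau_P$ and masa $\A P$. Its conditional expectation is the restriction of $E$, and $E(PXP)=E(X)P$. A unitary is \emph{supported on} $P$ if it is the sum of $I-P$ and a unitary of $P\M P$.

Every self-adjoint $X\in\M$ can be written as
\[X=\int_{[0,1)}f_X\,d\mu_X,\]
where the \emph{spectral scale} $f_X$ is non-increasing and right continuous, and $\mu_X$ is a projection valued measure such that $\tau\circ\mu_X$ is Lebesgue measure $m$. The values of $\mu_X$ may be taken in any masa containing $X$ \cite[Proposition 2.3]{ArgMas}. For $A\in\A$ we always take them in $\A$.

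Projections of equal trace are equivalent. So, given a countable Borel partition $(J_k)$ of $[0,1)$, we may conjugate $S$, together with $\mu_S$, by a unitary so that $\mu_S(J_k)=\mu_A(J_k)$ for all $k$. We call this \emph{aligning} $S$ with $A$ along the partition.

Let $Y\subset[0,1)$ be a Borel set of positive measure, and put $Q=\mu_X(Y)$ and $Y_x=Y\cap[0,x)$. The Ky Fan function of $XQ$, computed in $Q\M Q$, is given by
\begin{equation}\label{corner}
F_{XQ}\left(\frac{m(Y_x)}{m(Y)}\right)=\tau_Q\bigl(X\mu_X(Y_x)\bigr)=\frac1{m(Y)}\int_{Y_x}f_X\,dm,\qquad 0\le x\le1.
\end{equation}
Indeed, for $x<1$ the operator $X-f_X(x)I$ is nonnegative on $\mu_X(Y_x)$ and nonpositive on $Q-\mu_X(Y_x)$. Hence $\mu_X(Y_x)$ maximizes $\tau((X-f_X(x)I)R)$ over all projections $R\le Q$. In particular, $F_X(x)=\int_0^xf_X\,dm$.

Finally, let $P_1,\dots,P_n$ be orthogonal projections of equal nonzero trace. A choice of matrix units identifies the corner under their sum with $M_n(P_1\M P_1)$. A scalar unitary matrix $W=(w_{ij})$ is then a unitary of this corner, and
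\begin{equation}\label{blocks}
\bigl(W\operatorname{diag}(X_1,\dots,X_n)W^*\bigr)_{ii}=\sum_{j=1}^n|w_{ij}|^2X_j.
\end{equation}

\section{A Schur-Horn theorem for a quarter of the diagonal}

We begin by making a diagonal nearly constant. The lemma is a special case of the approximate theorem in \cite{BhaRav}; here is a direct proof by the usual Fourier averaging.

\begin{lemma}\label{flat}
For each self-adjoint $X\in\M$ and each $\epsilon>0$, there is a unitary $U\in\M$ with $\|E(UXU^*)-\tau(X)I\|<\epsilon$.
\end{lemma}

\begin{proof}
Take $n>2\|X\|/\epsilon$ and orthogonal projections $P_1,\dots,P_n\in\A$ of trace $1/n$. After conjugating $X$, we may assume that $P_j=\mu_X([\frac{j-1}n,\frac jn))$, so that $X=\operatorname{diag}(X_1,\dots,X_n)$. The distance from $X_j$ to the scalar $\tau_{P_j}(X)$ is at most the oscillation of $f_X$ on $[\frac{j-1}n,\frac jn)$. Since $f_X$ is monotone, these oscillations add up to at most $2\|X\|$.

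Conjugate by the Fourier matrix, whose entries all have modulus $n^{-1/2}$. By \eqref{blocks}, every diagonal block becomes $\frac1n\sum_jX_j$, which is within $2\|X\|/n$ of the scalar $\frac1n\sum_j\tau_{P_j}(X)=\tau(X)$. The lemma follows because $E$ is contractive and vanishes on the off-diagonal blocks.
\end{proof}

The next lemma gives an exact diagonal on one block. Its hypothesis on $T$ concerns two numbers only, and $T$ need not commute with either projection.

\begin{lemma}\label{rotate}
Let $A\in\A$ and $T\in\M$ be self-adjoint, and let $P,Q\in\A$ be orthogonal projections of equal nonzero trace. Suppose that every point $\lambda$ in the spectrum of $AP$, computed in $P\M P$, satisfies
\[\tau_Q(T)<\lambda<\tau_P(T).\]
Then there is a unitary $U$ supported on $P+Q$ such that $E(UTU^*)P=AP$.
\end{lemma}

\begin{proof}
Passing to a corner, we may assume that $P+Q=I$. Identify $\M$ with $M_2(P\M P)$ and write
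\[T=\begin{pmatrix}X&Y\\Y^*&Z\end{pmatrix}.\]
The normalized traces of $X$ and $Z$ are $\tau_P(T)$ and $\tau_Q(T)$. Apply Lemma \ref{flat} to $X$ and to $Z$, both times with the masa $\A P$ of $P\M P$. After conjugating $T$ by the resulting block diagonal unitary, we may assume that
\[E(Z)+\delta P\le AP\le E(X)-\delta P\]
for some $\delta>0$. Then
\[H=\bigl(AP-E(Z)\bigr)\bigl(E(X)-E(Z)\bigr)^{-1}\]
is a positive contraction in the abelian algebra $\A P$. Put $C=H^{1/2}$ and $D=(P-H)^{1/2}$. By polar decomposition, there is a unitary $V\in\A P$ with $E(Y)V^*=i|E(Y)|$. The matrix
\[U=\begin{pmatrix}C&DV\\-D&CV\end{pmatrix}\]
is unitary, and since $E$ is an $\A$-bimodule map,
\[E(UTU^*)P=HE(X)+(P-H)E(Z)+2CD\operatorname{Re}\bigl(E(Y)V^*\bigr)=AP.\qedhere\]
\end{proof}

We come to the main step. Cut $A$ into consecutive spectral blocks of equal trace. The spectrum of a block lies between the means of its two neighbours, so those means, moved slightly apart, are what Lemma \ref{rotate} requires. We use them to obtain every third block of $A$, leaving the two ends of the spectrum untouched in order to keep the majorization strict.

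\begin{proposition}\label{quarter}
Let $A\in\A$ and $S\in\M$ be self-adjoint with $A\lnsim S$. There are a unitary conjugate $T$ of $S$ and a projection $Q\in\A$ with $0<\tau(Q)\le\frac34$ such that
\[E(T)(I-Q)=A(I-Q)\qquad\text{and}\qquad AQ\lnsim QTQ\ \text{ in }Q\M Q.\]
\end{proposition}

\begin{proof}
The function $\Delta=F_S-F_A$ is continuous, positive on $(0,1)$ and zero at $0$ and $1$. Fix $0<\eta<\min_{[1/8,7/8]}\Delta$, and let $(u,v)$ be the component of $\{\Delta>\eta\}$ containing $[\frac18,\frac78]$. Then $\Delta(u)=\Delta(v)=\eta$. Divide $[u,v)$ into consecutive half-open intervals $J_1,\dots,J_n$ of equal length $\ell$, where $n$ is a multiple of $3$ so large that
\begin{equation}\label{mesh}
3\ell\,(\|A\|+\|S\|)<\eta.
\end{equation}
Align $S$ with $A$ along $[0,u),J_1,\dots,J_n,[v,1)$, and put
\[P_j=\mu_A(J_j)=\mu_S(J_j),\qquad a_j=\tau_{P_j}(A),\qquad s_j=\tau_{P_j}(S).\]

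\emph{Step 1: prescribing the means.} The lists $a$ and $s$ are non-increasing, and
\[\sum_{j=1}^k(s_j-a_j)=\frac{\Delta(u+k\ell)-\eta}{\ell}\]
is positive for $1\le k<n$ and zero for $k=n$. Call $j=2,5,\dots,n-1$ the \emph{middle indices}. For $\epsilon>0$, define $b\in\mathbb{R}^n$ by setting, for each middle index $j$,
\[(b_{j-1},\,b_j,\,b_{j+1})=(a_j,\ a_{j-1}+\epsilon,\ a_{j+1}-\epsilon).\]
The list $b$ has the same sum as $a$, and differs from a permutation of $a$ by at most $\epsilon$ in each entry. As the inequalities above are strict for $k<n$, we can fix $\epsilon$ so small that $b\prec s$. By Horn's theorem \eqref{horn} and formula \eqref{blocks}, there is a unitary $W$ supported on $P_1+\dots+P_n$ with
\[\tau_{P_j}(WSW^*)=b_j,\qquad 1\le j\le n.\]

\emph{Step 2: rotating.} Let $j$ be a middle index. Since $f_A$ is non-increasing, the spectrum of $AP_j$ in $P_j\M P_j$ lies in
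\[[a_{j+1},a_{j-1}]\subset(b_{j+1},b_j).\]
Thus Lemma \ref{rotate} applies to $WSW^*$ and the pair $P_j,P_{j+1}$. The unitaries it provides for different middle indices have orthogonal supports. Conjugating $WSW^*$ by their product, we obtain $T$ such that
\begin{equation}\label{solved}
E(T)P_j=AP_j\qquad\text{for every middle index }j.
\end{equation}
Let $Y$ be the complement in $[0,1)$ of the intervals $J_j$ with middle index, and let $Q=\mu_A(Y)=\mu_S(Y)$. Then $E(T)(I-Q)=A(I-Q)$, and $\tau(Q)=1-\frac13(v-u)$ lies in $(0,\frac34]$.

\emph{Step 3: the remaining corner.} Since $\tau(T)=\tau(A)$, equation \eqref{solved} gives $\tau(TQ)=\tau(AQ)$. With $Y_x=Y\cap[0,x)$, put
\[G(x)=\tau\bigl(T\mu_S(Y_x)\bigr)-\tau\bigl(A\mu_A(Y_x)\bigr),\qquad 0\le x\le1.\]
Using $\mu_S(Y_x)\le Q$ as a test projection in \eqref{kyfan}, and applying \eqref{corner} to $A$, we have in $Q\M Q$
\[F_{QTQ}(t)-F_{AQ}(t)\ge\frac{G(x)}{\tau(Q)},\qquad\text{where }t=\frac{m(Y_x)}{m(Y)}.\]
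Every $t\in(0,1)$ arises from some $x\in(0,1)$, so it suffices to prove that $G>0$ on $(0,1)$.

The unitaries of Steps 1 and 2 are supported on $\mu_S([u,v))$. Hence $G$ and $\Delta$ have the same increments on $[0,u]$ and on $[v,1]$. Both vanish at $0$ and $1$, so $G=\Delta$ on these two intervals. In particular, $G(u)=\eta$.

For a middle index $j$, let $R=P_{j-1}+P_j+P_{j+1}$. The unitaries of Step 2 commute with $R$, so
\[\tau(TR)=\ell\,(b_{j-1}+b_j+b_{j+1})=\tau(AR).\]
Together with \eqref{solved}, this gives $\tau((T-A)(P_{j-1}+P_{j+1}))=0$. The left side is the increment of $G$ across $J_{j-1}\cup J_j\cup J_{j+1}$. Therefore $G=\eta$ at each of the points $u,u+3\ell,u+6\ell,\dots,v$. Since $G$ is Lipschitz with constant $\|A\|+\|S\|$, inequality \eqref{mesh} shows that $G>0$ on all of $[u,v]$.
\end{proof}

\section{Diagonals of self-adjoint operators}

Under strict majorization, repeating Proposition \ref{quarter} gives the whole diagonal.

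\begin{theorem}\label{strict}
If $A\in\A$ and $S\in\M$ are self-adjoint and $A\lnsim S$, then $E(USU^*)=A$ for some unitary $U\in\M$.
\end{theorem}

\begin{proof}
Starting with $U_0=Q_0=I$, we construct unitaries $U_k$ and projections $Q_k\in\A$ with $0<\tau(Q_k)\le(3/4)^k$ such that $T_k=U_kSU_k^*$ satisfies
\[E(T_k)(I-Q_k)=A(I-Q_k),\qquad AQ_k\lnsim Q_kT_kQ_k\ \text{ in }Q_k\M Q_k.\]
Given $U_k$ and $Q_k$, apply Proposition \ref{quarter} in $Q_k\M Q_k$ to obtain $Q_{k+1}\le Q_k$ and a unitary $V_k$ supported on $Q_k$. Conjugation by $V_k$ does not change the compression of $T_k$ to $I-Q_k$, so $U_{k+1}=V_kU_k$ has the required properties.

In the norm $\|X\|_2=\tau(X^*X)^{1/2}$,
\[\|U_{k+1}-U_k\|_2=\|V_k-I\|_2\le2\tau(Q_k)^{1/2}\le2(3/4)^{k/2}.\]
The unitary group of $\M$ is complete in this norm, so $U_k$ converges to a unitary $U$, and $E(T_k)$ converges to $E(USU^*)$. On the other hand,
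\[\|E(T_k)-A\|_2\le(\|A\|+\|S\|)\,\tau(Q_k)^{1/2}\longrightarrow0.\qedhere\]
\end{proof}

A general majorization is a direct sum of strict ones and an equimeasurable part.

\begin{corollary}\label{split}
Let $A\in\A$ and $S\in\M$ be self-adjoint with $A\prec S$. There are a unitary conjugate $S'$ of $S$ and a projection $P\in\A$ commuting with $S'$ such that
\[E(S')(I-P)=A(I-P)\qquad\text{and}\qquad S'P\approx AP.\]
\end{corollary}

\begin{proof}
Let $\Delta=F_S-F_A\ge0$. Let $(J_k)$ be the countable family of components of $\{\Delta>0\}$, and let $Z$ be the rest of $[0,1)$. Align $S$ with $A$ along this partition, and put $P_k=\mu_A(J_k)$ and $P=\mu_A(Z)$.

We have $\Delta'=f_S-f_A$ almost everywhere, and $\Delta$ attains its minimum at every point of $Z$. Hence $f_S=f_A$ almost everywhere on $Z$, and $SP\approx AP$.

Since $\Delta$ is positive on $J_k$ and vanishes at its endpoints, \eqref{corner} shows that $AP_k\lnsim SP_k$ in $P_k\M P_k$. Theorem \ref{strict} gives a unitary $U_k$ of this corner with $E(U_kSU_k^*)=AP_k$. Take $S'=USU^*$, where $U=P+\sum_kU_k$.
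\end{proof}

\begin{theorem}[The Schur-Horn theorem in type $II_1$ factors I]\label{SH1}
If $A,S\in\M$ are self-adjoint and $A\prec S$, then $E_{\B}(S)\approx A$ for some masa $\B$ of $\M$.
\end{theorem}

\begin{proof}
Let $\A$ be a masa containing $A$, and take $S'=USU^*$ and $P$ from Corollary \ref{split}. Let $\mathcal{C}$ be the direct sum of $\A(I-P)$ and a masa of $P\M P$ containing $S'P$. Then $\mathcal{C}$ is a masa of $\M$, and
\[E_{\mathcal{C}}(S')=S'P+A(I-P)\approx A.\]
For $\B=U^*\mathcal{C}U$, we get $E_{\B}(S)=U^*E_{\mathcal{C}}(S')U\approx A$.
\end{proof}

\section{The conjecture of Arveson and Kadison}

In the last proof we changed the masa under $P$. Changing the operator there instead gives the second theorem. This is the only step at which we leave the unitary orbit of $S$.

\begin{theorem}[The Schur-Horn theorem in type $II_1$ factors II]\label{SH2}
Let $\A$ be any masa of $\M$. If $A\in\A$ and $S\in\M$ are self-adjoint and $A\prec S$, then $E(T)=A$ for some $T\in\Orb(S)$.
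\end{theorem}

\begin{proof}
Take $S'$ and $P$ from Corollary \ref{split}, and put
\[T=AP+S'(I-P).\]
Then $E(T)=A$. Since $AP\approx S'P$, the operators $T$ and $S'$ have the same moments. Thus $T\in\Orb(S)$.
\end{proof}

We close with the resulting description of all diagonals, and the carpenter theorem.

\begin{corollary}
For every self-adjoint $S\in\M$,
\[E(\Orb(S))=\{A\in\A : A=A^*,\ A\prec S\}.\]
In particular, every positive contraction in $\A$ is the image under $E$ of a projection.
\end{corollary}

\begin{proof}
One inclusion is Theorem \ref{SH2}. For the other, let $T\in\Orb(S)$ and $A=E(T)$. Then $\tau(A)=\tau(S)$ and
\[F_A(t)=\tau\bigl(A\mu_A([0,t))\bigr)=\tau\bigl(T\mu_A([0,t))\bigr)\le F_T(t)=F_S(t).\]
Finally, let $A\in\A$ be a positive contraction and let $S$ be a projection of trace $\tau(A)$. Then $F_A(t)\le\min\{t,\tau(A)\}=F_S(t)$, so $A\prec S$, and every element of $\Orb(S)$ is a projection.
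\end{proof}

\end{document}
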